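\documentclass{amsart}

\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[colorlinks=true, linkcolor=black, citecolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Var}{\mathbf{Var}}
\DeclareMathOperator{\relint}{relint}
\DeclareMathOperator{\Trop}{Trop}

\title[Milnor fibers of arrangements in families]{Milnor fibers of hyperplane arrangements in families: a short proof of a theorem of Kutler and Usatine}
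\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kutler and Usatine proved that the Hodge-Deligne polynomial of the Milnor fiber of a hyperplane arrangement, along with a general class of equivariant additive invariants, does not change along a connected component of a matroid's realization space. We give a short proof, which consists of one diagonal Jacobian matrix and inclusion-exclusion. It also shows that the linearity and torsion-freeness hypotheses in their theorem can be dropped. The same equations recover their description of the boundary complex of the Milnor fiber.
\end{abstract}

\maketitle

\section{Introduction}

Let $f_1, \dots, f_n$ be nonzero linear forms on $\C^d$ whose only common zero is the origin. Their kernels form a central essential hyperplane arrangement, whose \emph{Milnor fiber} is the hypersurface $F = \{f_1 \cdots f_n = 1\}$. A long-standing question is how much of the geometry of $F$ is controlled by the matroid of the arrangement. The Hodge spectrum depends only on the matroid, by work of Budur and Saito \cite{BS}, and the Milnor fibration is unchanged under lattice isotopy, by work of Randell \cite{Ran}. Kutler and Usatine \cite{KU} used tropical compactifications to show that the Hodge-Deligne polynomial of $F$ is unchanged under deformations that preserve the matroid. They also determined the boundary complex of $F$ up to homotopy.

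In this paper, we prove both of their theorems directly from the linear relations among the $f_i$. The proof of the first requires only basic toric geometry and the Jacobian criterion.

\subsection{Statement of main results}

Fix positive integers $d$ and $n$, and an algebraically closed field $k$ whose characteristic does not divide $n$. Write $\mu_n$ for the group of $n$-th roots of unity in $k$.

We follow the notation of \cite{KU}. A point $\cA$ of the Grassmannian $\Gr_{d,n}(k)$ corresponds to a $d$-dimensional linear subspace $X_\cA \subset \bA_k^n$. Its matroid records which subsets of the coordinates $x_1, \dots, x_n$ are linearly independent on $X_\cA$. Fix a loop-free matroid $\cM$ of rank $d$ on $\{1, \dots, n\}$, and write $\Gr_\cM \subset \Gr_{d,n}$ for the reduced locally closed subscheme of subspaces with matroid $\cM$. For $\cA \in \Gr_\cM(k)$, the coordinates cut out an arrangement in $X_\cA$, with Milnor fiber
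\[
	F_\cA = X_\cA \cap T, \qquad \text{where } T = \{x_1 \cdots x_n = 1\} \subset \bA_k^n.
\]
The group $\mu_n$ acts on $F_\cA$ by scaling, so there is a class $[F_\cA, \mu_n]$ in the equivariant Grothendieck ring $K_0^{\mu_n}(\Var_k)$.

\begin{definition}
A group homomorphism $\nu$ from $K_0^{\mu_n}(\Var_k)$ to an abelian group is \emph{constant on smooth projective families with $\mu_n$-action} if it has the following property. Whenever $X \to S$ is a $\mu_n$-equivariant smooth projective morphism, where $S$ is connected, separated, of finite type over $k$, and has trivial action, the value $\nu[X_s, \mu_n]$ is independent of $s \in S(k)$.
\end{definition}

\begin{theorem}
\label{additive}
Let $P$ be any abelian group, and let $\nu: K_0^{\mu_n}(\Var_k) \to P$ be a group homomorphism that is constant on smooth projective families with $\mu_n$-action. Then
\[
	\nu[F_{\cA_1}, \mu_n] = \nu[F_{\cA_2}, \mu_n]
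\]
for any two $k$-points $\cA_1, \cA_2$ of one connected component of $\Gr_\cM$.
\end{theorem}

This contains \cite[Theorem 1.4]{KU}. There it is further assumed that $P$ is a torsion-free $\Z[\bL]$-module and that $\nu$ is $\Z[\bL]$-linear, where $\bL$ acts on the Grothendieck ring as the class of the affine line.

\begin{corollary}[{\cite[Corollary 1.5]{KU}}]
\label{hodge}
For $k = \C$, the Hodge-Deligne polynomial of $F_\cA$ depends only on the connected component of $\Gr_\cM$ that contains $\cA$.
\end{corollary}

We regard $T$ as a torus and take the closure of the family of all $F_\cA$ in a smooth projective toric variety for $T$. On each affine chart, a suitable basis $B$ of $\cM$ gives equations of the form
\[
	\sum_{j \in B} a_{ij}\, x_j/x_i = 1 \qquad (i \notin B).
\]
The torus $T$ can rescale any one of the left-hand sides while fixing the others. Because $T$ also preserves the boundary strata, the Jacobian criterion shows at once that every closed stratum of the compactified family is smooth over $\Gr_\cM$. Theorem \ref{additive} then follows by inclusion-exclusion.

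The strategy of compactifying in families inside a toric variety is that of \cite{KU}, where a precedent in \cite[Lemma 2.13]{ET} is noted. The use of the linear relations attached to a basis of maximal weight also comes from \cite{KU}. On the torus, the equations above say that $(1, \dots, 1) \in x^{-1}X_\cA$. For arrangement complements, this is the condition defining Kapranov's visible contour \cite{Kap}. See Tevelev \cite[Theorems 1.5 and 1.7]{Tev} for the resulting transversality statement, and \cite[Theorem 7.10]{BEST} for a formulation with vector bundles.

Our contribution is to verify smoothness directly from these equations, for all strata and over the whole realization space, however singular it is. This replaces the Gr\"obner basis computation of initial degenerations, the theory of sch\"on compactifications, the Cohen-Macaulay arguments, and the reduction to smooth base curves in \cite{KU}. It also makes it unnecessary to identify the strata with other Milnor fibers. Hence there is no induction on the matroid and no cancellation of a polynomial in $\bL$, which is where \cite{KU} needs the extra hypotheses on $P$ and $\nu$.

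The same compactification gives the second theorem of Kutler and Usatine. Write $\mu(\cM)$ for the absolute value of the characteristic polynomial of $\cM$ at $0$.

\begin{theorem}[{\cite[Theorem 1.6]{KU}}]
\label{boundary}
Assume that no two distinct elements of $\cM$ are parallel, and let $\cA \in \Gr_\cM(k)$. Then $F_\cA$ has a simple normal crossing compactification, and for every such compactification, the dual complex of the boundary has the homotopy type of a wedge of $\mu(\cM)$ spheres of dimension $d-2$.
\end{theorem}

As observed in \cite[Corollary 1.7]{KU}, for $k = \C$ this implies a result of Dimca and Lehrer \cite[Theorem 1.3]{DL}: the space $\Gr^W_{2d-2} H^i(F_\cA, \Q)$ has dimension $\mu(\cM)$ for $i = d-1$ and is zero for all other $i$.

\section{Preliminaries}

We collect the standard facts used in the proof of Theorem \ref{additive}. Products are taken over $k$, and intersections and fibers are scheme theoretic.

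\subsection{Equivariant Grothendieck ring of varieties}

Each quasiprojective $k$-scheme $X$ with $\mu_n$-action has a class in $K_0^{\mu_n}(\Var_k)$. The only relation we use is that $[X, \mu_n] = [X', \mu_n] + [X \setminus X', \mu_n]$ for an invariant closed subscheme $X'$. Applying it repeatedly to invariant closed subschemes $X_1, \dots, X_m$ gives
\begin{equation}
\label{inclexcl}
	\Big[X \setminus \bigcup_{r=1}^m X_r,\ \mu_n\Big] = \sum_{I \subset \{1, \dots, m\}} (-1)^{\# I} \Big[\bigcap_{r \in I} X_r,\ \mu_n\Big],
\end{equation}
where the intersection for $I = \emptyset$ is $X$.

\subsection{Smooth morphisms}

We use the Jacobian criterion in the following form \cite[Section 2.2, Proposition 7]{BLR}. The empty scheme counts as smooth of every relative dimension.

\begin{fact}
\label{jacobian}
Let $V$ be a smooth $k$-variety of pure dimension $e$, let $S$ be a finite type $k$-scheme, and let $W \subset V \times S$ be the zero scheme of regular functions $h_1, \dots, h_c$. Suppose that for all $(y,s) \in W(k)$, the functions $h_i(-,s)$ on $V$ have linearly independent differentials at $y$. Then $W \to S$ is smooth of relative dimension $e - c$.
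\end{fact}

\subsection{Toric varieties}

The hypersurface $T$ is a torus of dimension $n-1$, with cocharacter lattice $N = \{w \in \Z^n \mid w_1 + \dots + w_n = 0\}$. It contains $\mu_n$ as the subgroup of points $(\xi, \dots, \xi)$.

The hyperplanes $w_i = w_j$ divide $N_\R$ into the cones of the braid fan. This is the normal fan of a permutohedron, so its toric variety is projective. Every fan has a unimodular refinement for which the induced toric morphism is projective. See \cite[Theorem 11.1.9]{CLS}; the construction is combinatorial and applies over any field. Fix such a refinement $\Delta$ of the braid fan, with respect to the lattice $N$, and let $Y$ be the resulting smooth projective $T$-toric variety. For $\sigma \in \Delta$, let $Y(\sigma) \subset Y$ be the corresponding affine chart.

No linear function $w_j - w_i$ changes sign on $\sigma$. If it is nonnegative at one point of the relative interior, it is therefore nonnegative on all of $\sigma$. Thus for $w \in \relint(\sigma)$,
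\begin{equation}
\label{regular}
	w_j \geq w_i \quad \Longrightarrow \quad \text{$x_j/x_i$ is regular on $Y(\sigma)$}.
\end{equation}

Let $D_1, \dots, D_m$ be the irreducible components of $Y \setminus T$. For $I \subset \{1, \dots, m\}$, put $D_I = \bigcap_{r \in I} D_r$, with $D_\emptyset = Y$. Each $D_I$ is $T$-invariant, and it is either empty or smooth of pure dimension $n - 1 - \# I$.

\subsection{Matroids and linear subspaces}

Let $B$ be a basis of $\cM$. For each $\cA \in \Gr_\cM(k)$, the subspace $X_\cA$ is cut out by unique equations
\begin{equation}
\label{linear}
	x_i = \sum_{j \in B} a_{ij}(\cA)\, x_j \qquad (i \notin B).
\end{equation}
The $a_{ij}$ are the coordinates of a standard chart of $\Gr_{d,n}$, so they are regular functions on $\Gr_\cM$. By linear algebra, $a_{ij}(\cA) \neq 0$ exactly when $(B \setminus \{j\}) \cup \{i\}$ is a basis of $\cM$.

For $w \in \R^n$, call $B$ \emph{$w$-maximal} if it maximizes $\sum_{j \in B} w_j$ among the bases of $\cM$. No exchange can increase the weight of such a basis. Since $\Gr_\cM$ is reduced, for $w$-maximal $B$ we get
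\begin{equation}
\label{exchange}
	w_j < w_i \quad \Longrightarrow \quad \text{$a_{ij} = 0$ on $\Gr_\cM$}.
\end{equation}

\section{Compactifications of Milnor fibers in families}

Let $\cF \subset T \times \Gr_\cM$ be the closed subscheme of pairs $(x, \cA)$ with $x \in X_\cA$, so that its fiber over $\cA$ is $F_\cA$. Let $Z$ be the closure of $\cF$ in $Y \times \Gr_\cM$, with its reduced structure, and let $Z_\cA \subset Y$ be the fiber of $Z$ over $\cA$. This section is devoted to the following statement.

\begin{proposition}
\label{family}
For each $I \subset \{1, \dots, m\}$, the projection
\[
	Z \cap (D_I \times \Gr_\cM) \to \Gr_\cM
\]
is smooth of relative dimension $d - 1 - \# I$. Moreover, $Z_\cA \cap T = F_\cA$ for each $\cA \in \Gr_\cM(k)$.
\end{proposition}

\subsection{Proof of Proposition \ref{family}}
\label{chart}

We work one chart at a time. Fix a cone $\sigma \in \Delta$, a point $w \in \relint(\sigma)$, and a $w$-maximal basis $B$. By (\ref{regular}) and (\ref{exchange}), the functions
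\[
	g_i = \sum_{j \in B} a_{ij}\, \frac{x_j}{x_i} \qquad (i \notin B)
\]
are regular on $Y(\sigma) \times \Gr_\cM$. Let $W \subset Y(\sigma) \times \Gr_\cM$ be the closed subscheme given by the $n-d$ equations $g_i = 1$. By (\ref{linear}),
\begin{equation}
\label{interior}
	W \cap (T \times \Gr_\cM) = \cF.
\end{equation}

\begin{lemma}
\label{smooth}
For each $I$, the scheme $W \cap (D_I \times \Gr_\cM)$ is smooth over $\Gr_\cM$ of relative dimension $d - 1 - \# I$.
\end{lemma}

\begin{proof}
For $\ell \notin B$, consider the one-parameter subgroup
\[
	\lambda_\ell(t) = (t, \dots, t,\ t^{1-n},\ t, \dots, t)
\]
of $T$, with $t^{1-n}$ in position $\ell$. For $j \in B$ and $i \notin B$, translation by $\lambda_\ell(t)$ multiplies $x_j/x_i$ by $t^n$ if $i = \ell$, and fixes it otherwise.

Put $V = D_I \cap Y(\sigma)$, and let $(y, \cA)$ be a $k$-point of $W$ with $y \in V$. Since $V$ is $T$-invariant, the curve $t \mapsto \lambda_\ell(t) y$ lies in $V$. Since $g_i(y, \cA) = 1$, along this curve we have
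\[
	g_i(\lambda_\ell(t) y, \cA) = \begin{cases} t^n, & i = \ell, \\ 1, & i \neq \ell. \end{cases}
\]
Let $v_\ell$ be the tangent vector of the curve at $t = 1$. The matrix $\big(dg_i(v_\ell)\big)_{i, \ell \notin B}$ is then $n$ times the identity. As $n \neq 0$ in $k$, the functions $g_i(-, \cA)$ on $V$ have linearly independent differentials at $y$. Fact \ref{jacobian} now gives smoothness, with relative dimension $(n - 1 - \# I) - (n-d) = d - 1 - \# I$.
\end{proof}

\begin{lemma}
\label{closure}
We have $W = Z \cap (Y(\sigma) \times \Gr_\cM)$ as schemes.
\end{lemma}

\begin{proof}
By Lemma \ref{smooth}, the fiber of $W$ over any $\cA \in \Gr_\cM(k)$ has pure dimension $d-1$, and its intersection with each $D_r$ has smaller dimension. Its intersection with $T$ is therefore dense in it. By (\ref{interior}), it follows that $\cF$ is dense in $W$. Also $W$ is reduced, being smooth over the reduced scheme $\Gr_\cM$. So both sides are the reduced closure of $\cF$ in $Y(\sigma) \times \Gr_\cM$.
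\end{proof}

The charts $Y(\sigma)$ cover $Y$, so the two lemmas and (\ref{interior}) prove Proposition \ref{family}. \qed

\section{Additive invariants of the Milnor fiber}

We can now deduce the main theorem and its corollary.

\begin{proof}[Proof of Theorem \ref{additive}]
Let $\mu_n$ act on $Y$ as a subgroup of $T$, and trivially on $\Gr_\cM$. This action preserves $\cF$, hence its reduced closure $Z$, and it preserves each $D_I$. Since $Y$ is projective, Proposition \ref{family} shows that each $Z \cap (D_I \times \Gr_\cM) \to \Gr_\cM$ is a $\mu_n$-equivariant smooth projective morphism. Thus $\nu[Z_\cA \cap D_I, \mu_n]$ is constant as $\cA$ ranges over a connected component of $\Gr_\cM$. Because $F_\cA = Z_\cA \cap T$, formula (\ref{inclexcl}) gives
\[
	\nu[F_\cA, \mu_n] = \sum_{I \subset \{1, \dots, m\}} (-1)^{\# I}\, \nu[Z_\cA \cap D_I, \mu_n],
\]
and the theorem follows.
\end{proof}

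\begin{proof}[Proof of Corollary \ref{hodge}]
Forgetting the action and taking the Hodge-Deligne polynomial defines a homomorphism $K_0^{\mu_n}(\Var_\C) \to \Z[u,v]$. Its value on a smooth projective variety is determined by the Hodge numbers, and these are locally constant in smooth projective families \cite[Th\'eor\`eme 5.5]{Del}. So Theorem \ref{additive} applies.
\end{proof}

\section{Boundary complex of the Milnor fiber}

We turn to Theorem \ref{boundary}. Assume that no two distinct elements of $\cM$ are parallel, and fix $\cA \in \Gr_\cM(k)$.

For $w \in \R^n$, the $w$-maximal bases of $\cM$ are the bases of a matroid $\cM_w$ \cite[Section 2]{AK}. Write $\Trop(\cM)$ for the set of $w$ such that $\cM_w$ has no loops. Like the proof in \cite{KU}, ours relies on the following two results.

\begin{enumerate}[(i)]
\item The \emph{Bergman complex} of $\cM$, which is the intersection of $\Trop(\cM)$ with the unit sphere of $N_\R$, has the homotopy type of a wedge of $\mu(\cM)$ spheres of dimension $d-2$ \cite[corollary to Theorem 1]{AK}. (The convention there differs from ours by $w \mapsto -w$.)
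\item Any two simple normal crossing compactifications of a smooth irreducible $k$-variety have boundaries with homotopy equivalent dual complexes \cite{Thu}.
\end{enumerate}

We first determine which torus orbits meet $Z_\cA$. The choice of an element of largest weight in the next proof is taken from \cite[Lemma 5.1]{KU}.

\begin{lemma}
\label{orbits}
Let $\sigma \in \Delta$, let $\cO_\sigma \subset Y$ be its torus orbit, and let $w \in \relint(\sigma)$. If $w \in \Trop(\cM)$, then $Z_\cA \cap \cO_\sigma$ is nonempty and irreducible. Otherwise it is empty.
\end{lemma}

\begin{proof}
Choose a $w$-maximal basis $B$ and use the notation of Section \ref{chart}. By Lemma \ref{closure}, the equations $g_i(-,\cA) = 1$ define $Z_\cA \cap \cO_\sigma$ in $\cO_\sigma$. The function $x_j/x_i$ vanishes on $\cO_\sigma$ if $w_j > w_i$, and is a character of the quotient torus $\cO_\sigma$ if $w_j = w_i$. So the preimage of $Z_\cA \cap \cO_\sigma$ under the surjection $T \to \cO_\sigma$ is given in $T$ by the equations $x_i = L_i$ for $i \notin B$, where
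\[
	L_i = \sum_{j \in B,\ w_j = w_i} a_{ij}(\cA)\, x_j.
\]
Eliminating these $x_i$ identifies the preimage with the subscheme $\{Q = 1\}$ of $\bA_k^B$, where
\[
	Q = \prod_{j \in B} x_j \prod_{i \notin B} L_i.
\]
Now $L_i \neq 0$ exactly when $(B \setminus \{j\}) \cup \{i\}$ is a basis of $\cM_w$ for some $j \in B$, that is, when $i$ is not a loop of $\cM_w$. Elements of $B$ are not loops of $\cM_w$. Thus $Q \neq 0$ if and only if $w \in \Trop(\cM)$, which settles the empty case.

Suppose that $Q \neq 0$, and choose $b \in B$ with $w_b$ as large as possible. We claim that $x_b$ divides no $L_i$. If it did, then $L_i = a_{ib}(\cA) x_b$ and $w_i = w_b$. By (\ref{exchange}), every $j \in B$ with $a_{ij}(\cA) \neq 0$ would satisfy $w_i \leq w_j \leq w_b = w_i$, so $L_i$ would be the entire right-hand side of (\ref{linear}). Then $i$ and $b$ would be parallel in $\cM$, a contradiction.

Hence $x_b$ divides $Q$ exactly once. By Eisenstein's criterion, $x_0^n - Q$ is irreducible, where $x_0$ is a new variable. This is the homogenization of $1 - Q$, so $\{Q = 1\}$ is nonempty and irreducible, and so is its image $Z_\cA \cap \cO_\sigma$.
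\end{proof}

\begin{proof}[Proof of Theorem \ref{boundary}]
Each nonempty $D_I$ is the closure of $\cO_\sigma$, where $\sigma \in \Delta$ is the cone whose rays are indexed by $I$. By Proposition \ref{family}, the scheme $Z_\cA \cap D_I$ is smooth of pure dimension $d - 1 - \# I$, and the $Z_\cA \cap D_J$ with $J \supsetneq I$ have smaller dimension. So $Z_\cA \cap \cO_\sigma$ is dense in $Z_\cA \cap D_I$. By Lemma \ref{orbits}, there are just two cases. Either $\relint(\sigma) \subset \Trop(\cM)$ and $Z_\cA \cap D_I$ is nonempty and irreducible, or $\relint(\sigma)$ is disjoint from $\Trop(\cM)$ and $Z_\cA \cap D_I$ is empty. The zero cone falls in the first case because $\cM$ is loop-free.

It follows that $Z_\cA$ is an irreducible simple normal crossing compactification of $F_\cA$, and that the dual complex of its boundary is the simplicial complex formed by the cones in the first case. The relative interiors of these cones partition $\Trop(\cM) \cap N_\R$, so this complex triangulates the Bergman complex. The theorem now follows from (i) and (ii).
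\end{proof}

\end{document}
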